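\documentclass[oneside,10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\step}{\operatorname{step}}

\begin{document}

\title[Typical Patterns in a Random Permutation]{Almost Every Pattern Appears Before the Monotone Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniform random permutation needs length $(1/4+o(1))k^2$ to contain an increasing subsequence of length $k$. We show that length $(1/4-c)k^2$, for an absolute constant $c>0$, suffices for all but a vanishing fraction of the patterns of length $k$. This establishes the pattern-by-pattern form of Alon's conjecture for almost every pattern, with a strictly smaller constant. The proof applies a regeneration property, similar to one in time-focused online selection, to a system whose selections depend on one another cyclically.
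\end{abstract}

\maketitle

\section{Permutation Patterns and Time-Focused Selection}

A permutation $\sigma$ of $[n]=\{1,\ldots,n\}$ \emph{contains} the pattern $\pi\in S_k$ if there are indices $i_1<\cdots<i_k$ such that
\[
\sigma(i_a)<\sigma(i_b)\quad\text{if and only if}\quad \pi(a)<\pi(b).
\]
When $\sigma_n$ is uniformly distributed on $S_n$, the theorem of \citet{LS} and \citet{VK} says that the increasing pattern appears at $n=(1/4+o(1))k^2$. Alon conjectured that this length is enough for all patterns of length $k$ at once \citep[see][]{Arr}, and \citet[Conjecture 5.3]{HK} singled out the weaker assertion that it is enough for each pattern separately.

Even for a \emph{typical} pattern, the known bounds have been far from $1/4$. \citet{HK} found a set of $(1-o(1))k!$ patterns that are all present at length $20k^2$, and they expected that new ideas would be needed to reach Alon's constant. \citet{ADT} then gave an online algorithm that finds a typical pattern by length $(0.49967+o(1))k^2$. If one may design the long permutation, then a construction of \citet{EELW} contains almost all patterns and has length $(1/4+o(1))k^2$. In the other direction, the count $\binom nk\geq(1-o(1))k!$ forces $n\geq(e^{-2}-o(1))k^2$. For permutations that contain every pattern, \citet{CKS} improved this by a factor of $1.000076$.

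Here we show that a typical pattern appears by Alon's length, and in fact strictly earlier.

\begin{Theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. If $n=n(k)\geq(1/4-c)k^2$, and if $\pi$ is uniformly distributed on $S_k$ and independent of $\sigma_n$, then
\[
\P(\sigma_n\text{ contains }\pi)\to1\quad\text{as }k\to\infty.
\]
\end{Theorem}

By Markov's inequality, there are then $(1-o(1))k!$ patterns each of which is contained in $\sigma_n$ with probability $1-o(1)$, uniformly. In the same way, almost every permutation of length $\lceil(1/4-c)k^2\rceil$ contains $(1-o(1))k!$ patterns of length $k$, although it does not contain the increasing one. In particular, a random permutation does better than the construction of \citet{EELW}. The set of missing patterns may depend on $\sigma_n$, so we do not obtain the simultaneous containment that He and Kwan have at length $20k^2$.

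The first step of the proof also bears on the price of making selections online. Let $\beta(\pi)$ be the least expected time in which one can select a copy of $\pi$ online from a stream of independent uniform variables, and let $n_c(\pi)$ be the least $n$ with $\P(\sigma_n\text{ contains }\pi)\geq1/2$. \citet{ADT} ask for the value of
\[
g^*=\limsup_{k\to\infty}\ \max_{\pi\in S_k}\frac{\beta(\pi)}{n_c(\pi)},
\]
and they note that the increasing pattern gives $g^*\geq2$. They also prove that $k^{-2}\max_{\pi\in S_k}\beta(\pi)$ has a limit $c_+\geq0.50547$.

\begin{Theorem}\label{thm:gap}
One has $g^*\geq4c_+>2.02$.
\end{Theorem}

Our approach resembles the time-focused method of \citet{AMS} and, like it, keeps track of a residual budget. One prescribes the number of selections and minimizes what they consume. After each selection the problem \emph{regenerates}, in the sense that its law does not remember where that selection fell. We regenerate in the order of the values, while we optimize offline in the order of the positions. For a typical pattern these two orders conflict, so there is no algorithm to run, and one has a fixed point equation instead. Regeneration makes the expected number of its solutions exactly one, and the randomness of the pattern controls the second moment.

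Section \ref{sec:regen} develops the regeneration and proves Theorem \ref{thm:gap}. Section \ref{sec:trade} finds the local exchange that takes us below $1/4$. We set up the fixed point equation in Section \ref{sec:mark} and bound its second moment in Section \ref{sec:second}. Section \ref{sec:shift} raises the probability of a solution to $1-o(1)$ and completes the proof of Theorem \ref{thm:main}, and Section \ref{sec:end} lists some questions that remain.

All of our Poisson processes have unit intensity. Given its cardinality, a Poisson process in a rectangle determines a uniform permutation. Thus, to find a pattern in $\sigma_n$ with high probability, it is enough to find it in a rectangle of area $(1-\epsilon)n$.

\section{Regeneration and the Cost of a Path}\label{sec:regen}

Let $\Pi_1,\ldots,\Pi_m$ be independent Poisson processes on $(0,w)\times\R$. A \emph{path} is a choice of points $(x_i,v_i)\in\Pi_i$ such that
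\[
0=x_0<x_1<\cdots<x_m<w\quad\text{and}\quad v_i>0\text{ for all }i.
\]
Its \emph{cost} is $v_1+\cdots+v_m$. With probability one there is a unique cheapest path, and we write $V(m,w)$ for its cost. In our applications each $\Pi_i$ has its own floor, set by some other selection, and $v_i$ is the height of the $i$th point above that floor.

Although every selection uses a different process, the cost is governed by the particle system of \citet{Ham} and \citet{AD}.

\begin{Lemma}[Regeneration Identity]\label{lm:regen}
The probability that $V(m,w)<y$ equals the probability that a Poisson process in $(0,w)\times(0,y)$ has an increasing chain of $m$ points. Consequently, for each fixed $j\geq0$,
\[
V(m-j,m/2)/m\to1/2\quad\text{in probability and in mean as }m\to\infty.
\]
\end{Lemma}

\begin{proof}
Set $W_0=0$. Let $W_i(x)$ be the smaller of $y$ and the least cost of a path for $\Pi_1,\ldots,\Pi_i$ with $x_i\leq x$. A point $(x,v)$ of $\Pi_i$ with $v>0$ replaces $W_i$ by $\min\{W_i,W_{i-1}+v\}$. Hence $(W_1,\ldots,W_m)$ is a Markov jump process in $x$ with bounded rates. It starts at $(y,\ldots,y)$, and $W_i$ jumps to $z\in(W_{i-1},W_i)$ at rate $dz$.

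For a single process in $(0,w)\times(0,y)$, consider the least final height of an increasing chain of $i$ points with abscissas at most $x$, taken to be $y$ if there is no such chain. These heights have the same initial state and the same jumps, which proves the identity.

The longest chain in a rectangle of area $a$ has length $(2+o(1))\sqrt a$ in probability, and this gives convergence in probability. If we cut $(0,m/2)$ into $m$ equal intervals and take the lowest positive point of $\Pi_i$ over the $i$th one, then we bound $V(m-j,m/2)$ by a sum of $m$ exponential variables of mean $2$. This gives uniform integrability.
\end{proof}

\subsection*{\sc Proof of Theorem \ref{thm:gap}}

Take $\rho\in S_{L-1}$ that maximizes $\beta$, and put $\rho(0)=0$. Define a pattern of length $k=mL$ by
\[
\pi(jm+i)=(i-1)L+1+\rho(j),\qquad 0\leq j<L,\quad 1\leq i\leq m.
\]

We first bound $\beta(\pi)$. For any pattern, let $\beta_-$ and $\beta_+$ be the values of $\beta$ for the subpatterns below and above its first entry, with value $0$ for an empty pattern. The recursion of \citet{ADT} states that
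\[
\beta=\min_{0\leq a<b\leq1}\frac1{b-a}\Big\{1+\int_a^b\Big(\frac{\beta_-}{x}+\frac{\beta_+}{1-x}\Big)dx\Big\}.
\]
The integrand is at least $(\sqrt{\beta_-}+\sqrt{\beta_+})^2$, so $\sqrt\beta\geq\sqrt{\beta_-}+\sqrt{\beta_+}$. The first $m$ entries of $\pi$ separate the remaining entries into $m$ copies of $\rho$. Hence $\beta(\pi)\geq m^2\beta(\rho)=(c_+-o(1))k^2$ as $L\to\infty$.

For the offline bound, let $v_1,\ldots,v_m$ be the heights on the cheapest path with $w=m/2$. Form a rectangle from $L$ columns of width $m/2$ and $m$ rows, where row $i$ has height $L(\E v_i+\epsilon)$. Entry $jm+i$ uses the cell in column $j$ and row $i$, whose Poisson process we extend vertically with independent auxiliary points. Treat the columns in increasing order of $\rho(j)$. In each column take the cheapest path, with the floor in row $i$ set at the point last selected in that row, or at the bottom of the row if there is none.

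The floors are independent of the cells in the current column, so the height used in row $i$ is a sum of $L$ independent copies of $v_i$. As $L\to\infty$ with $m$ fixed, all rows fit with probability tending to one, and we then have a copy of $\pi$ with no auxiliary points. The area is $k^2\{\E V(m,m/2)/(2m)+\epsilon/2\}$. Lemma \ref{lm:regen} now gives the theorem when we let $L\to\infty$, then $m\to\infty$, and then $\epsilon\to0$. \qed

\medskip
This argument works because one ordering of the columns is compatible with every row. A typical pattern has no such ordering. Before we deal with that difficulty, we improve the constant.

\section{Offers, Bids, and a Strict Saving}\label{sec:trade}

From now on, $m$ is a multiple of $5$, the width is $w=m/2$, and congruences are modulo $5$. We put
\[
\kappa=e^{-300}\quad\text{and}\quad\tau=\kappa/10.
\]
The \emph{increments} of a path are the numbers $x_i-x_{i-1}$ and $v_i$.

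\begin{Lemma}[Few Small Increments]\label{lm:small}
If $m$ is large and $m'\in\{m-2,m-1,m\}$, then the cheapest path for $m'$ processes has, in expectation, at most $m/50$ increments smaller than $\kappa$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lm:regen}, the $2m'$ increments of the cheapest path have sum at most $3m/2$ with probability $1-o(1)$. The expected number of paths whose increments lie in a given subset of $(0,\infty)^{2m'}$ is at most the volume of that subset. Consider the set where the sum $\Sigma$ of the increments is at most $3m/2$ and at least $m/100$ of them are below $\kappa$. If we choose the small coordinates and integrate $e^{3m/2-\Sigma}$, we find that its volume is at most $4^me^{3m/2}\kappa^{m/100}=o(1)$. The expectation in the lemma is therefore at most $m/100+o(m)$.
\end{proof}

Let $(x_i,v_i)$, $1\leq i\leq m$, be the cheapest path.
\begin{itemize}
\item An index $i\equiv1$ makes an \emph{offer} if there are $(x',v')\in\Pi_i$ and $(x'',v'')\in\Pi_{i+1}$ with
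\[
x_{i-1}<x'<x''<x_{i+2},\qquad 0<v'<v_i-\tau,\qquad 0<v''<v_{i+1}+5\tau.
\]
\item An index $i\equiv4$ makes a \emph{bid} if $v_i\geq\kappa$ and $\Pi_i$ has a point in the rectangle $(x_{i-1},x_{i+1})\times(-\tau,0)$.
\end{itemize}
An offer says that the $i$th point can move down by $\tau$ if its neighbor may move up by $5\tau$. A bid says that the $i$th point could drop by at least $10\tau$ if its floor were lowered by $\tau$. The points with indices congruent to $0$ or $3$ never move, so any collection of these replacements preserves the order of the abscissas.

The next proof is a local modification argument in the tradition of \citet{vdBK}.

\begin{Lemma}[Density of Offers and Bids]\label{lm:density}
There is an absolute constant $p>0$ such that, for all large $m$, the expected number of offers and the expected number of bids are both at least $pm$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lm:small}, the expected number of $i\equiv4$ with $v_i\geq\kappa$ and $x_i-x_{i-1}\geq\kappa$ is at least $m/10$. The points of negative height are independent of the cheapest path, so each such index bids with conditional probability at least $1-e^{-\kappa\tau}$.

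Now fix $i\equiv1$ and delete $\Pi_i$ and $\Pi_{i+1}$. Let $V^-$ be the cost of the cheapest path for the other $m-2$ processes. Let $a$ and $a'$ be the abscissas of its points in $\Pi_{i-1}$ and $\Pi_{i+2}$, with $a=0$ if $i=1$, and set
\[
Q=(a,a+\kappa)\times(0,5\tau).
\]
Let $\mathcal G_i$ be the event that $a'-a\geq\kappa$ and that, when either one of the two deleted processes is restored without its points in $Q$, the least cost is at least $V^-+\kappa$.

If one process is restored in full, then the least cost is at least $V^-$ plus the height of that process's point on the new cheapest path. Erasing points can only raise the cost. Three applications of Lemma \ref{lm:small} therefore give
\[
\sum_{i\equiv1}\P(\mathcal G_i)\geq\frac m5-\frac{3m}{50}\geq\frac m{10}.
\]

The rectangle $Q$ is determined by the other processes, and $\mathcal G_i$ does not involve the points of $\Pi_i$ and $\Pi_{i+1}$ in $Q$. Cut $Q$ into four columns of equal width. Given $\mathcal G_i$, with probability $(\kappa\tau/4)^4e^{-10\kappa\tau}$ these two processes have exactly four points in $Q$, one in each column, as follows:
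\[
\begin{array}{l|cccc}
\text{column}&1&2&3&4\\ \hline
\text{process}&\Pi_i&\Pi_{i+1}&\Pi_i&\Pi_{i+1}\\
\text{height}&(2\tau,3\tau)&(0,\tau)&(0,\tau)&(4\tau,5\tau).
\end{array}
\]
Inserting the first two points into the reduced path then gives a cost below $V^-+4\tau$. A path that uses a point of $\Pi_i$ or $\Pi_{i+1}$ outside $Q$ costs at least $V^-+\kappa$. A path that uses the fourth point costs more than $V^-+4\tau$. Hence the insertion we made is the cheapest path, and the last two points supply an offer.
\end{proof}

An offer matched to a bid will save at least $9\tau$ and cost $5\tau$. Accordingly, we put
\[
\gamma=4\tau p^2,
\]
and we will prove Theorem \ref{thm:main} with $c=\gamma/5$.

\section{Consistent Markings and Their Mean}\label{sec:mark}

Fix $\delta\leq\min\{\tau,\gamma/20\}$ such that $\tau/\delta$ is an integer. Fix $m$ large enough that Lemma \ref{lm:density} holds and $\E V(m,m/2)\leq(1/2+\delta)m$. Let $L$ be a large integer, which will tend to infinity only after $k$ does. Let $H_0$ be the least multiple of $\delta$ that is at least $(1/2-\gamma+4\delta)L$, and put
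\begin{equation}\label{eq:H}
H=H_0+\delta L\leq(1/2-\gamma+6\delta)L.
\end{equation}
Implicit constants may depend on $\delta$, $m$, and $L$. We may assume that $mL$ divides $k$, since the first $k$ entries of a slightly longer uniform permutation form a uniform pattern.

Call the elements of $[k]$ \emph{entries}. We cut the entries into \emph{batches} of $m$ consecutive positions, and also into \emph{bands} of $L$ consecutive values of $\pi$. The \emph{level} $j(q)\in\{0,\ldots,L-1\}$ is the rank of $\pi(q)$ in its band. We write $q\up$ for the entry of value $\pi(q)+1$, where $k+1$ is read as $1$. Each band will occupy a horizontal strip of height $H$.

\subsection*{\sc Marks, Trades, and Floors}

The cheapest path for $m$ processes gives each index a \emph{mark} $(u_i,e_i)$. Here
\[
u_i=\delta(\lfloor v_i/\delta\rfloor+1),
\]
and $e_i$ is $1$ if $i$ makes an offer or a bid and is $0$ otherwise. Let $\nu$ be the law of the vector of $m$ marks. It is supported on a countable set. An offer has $u_i\geq\tau+\delta$, and a bid has $u_i>10\tau$. A \emph{marking} $\xi$ assigns an atom of $\nu$ to every batch. Under the \emph{free law} $\P^*$, the batches are marked independently with law $\nu$, and independently of $\pi$.

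Given $\pi$ and $\xi$, we say that an entry $r\equiv1$ \emph{trades} if $j(r)<L-1$, $r\up\equiv4$, and $e_r=e_{r\up}=1$. We then set
\[
\tilde u_q=
\begin{cases}
\delta&\text{if }q=r\up\text{ for a trading }r,\\
u_q+5\tau&\text{if }q=r+1\text{ for a trading }r,\\
u_q&\text{otherwise.}
\end{cases}
\]
The \emph{floor} $b_q=b_q(\xi)$ is $0$ at level $0$, and the other floors are defined by
\begin{equation}\label{eq:floor}
b_q^+=\min\{b_q+\tilde u_q,\ H_0+(j(q)+1)\delta\},\qquad b_{q\up}=b_q^+\quad\text{if }j(q)<L-1.
\end{equation}
The minimum protects a residual budget of $\delta$ for each remaining entry of the band. By induction, all floors are multiples of $\delta$, and $b_q+\delta\leq b_q^+\leq H$. An entry is \emph{safe} if $b_q+u_q+5\tau\leq H_0$, and a batch is safe if all of its entries are.

\begin{Lemma}[Most Entries Are Safe]\label{lm:safe}
If $\pi$ is uniform and $\xi$ has the free law, then the expected number of unsafe entries is at most $(\eta(L)+o(1))k$ as $k\to\infty$, where $\eta(L)\to0$ as $L\to\infty$.
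\end{Lemma}

\begin{proof}
Let $q_0,\ldots,q_{L-1}$ be the entries of a given band in order of level. Let $O_j$ and $B_j$ indicate an offer and a bid at $q_j$, with $O_{-1}=0$. Let $O_j'$ indicate that $q_j\equiv2$ and $q_j-1$ makes an offer, and let $B_j'$ indicate a bid at $(q_j-1)\up$. If $q_j\not\equiv2$, take instead for $B_j'$ an independent indicator of a bid at a uniform index. Then
\begin{equation}\label{eq:saving}
\tilde u_{q_j}\leq u_{q_j}-9\tau O_{j-1}B_j+5\tau O_j'B_j'.
\end{equation}

As $k\to\infty$, the at most $2L$ batches involved are distinct with probability $1-o(1)$, and the places of the relevant entries in those batches become independent and uniform. Thus, in total variation, the vectors $(u_{q_j},O_j,B_j,O_j',B_j')$ become independent and identically distributed, with $B_j'$ independent of the other four coordinates. In this limit,
\[
\E O_j=\E O_j'\geq p,\qquad \E B_j=\E B_j'\geq p,\qquad \E u_{q_j}\leq1/2+2\delta.
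\]
For $j\geq1$, the right sides of \eqref{eq:saving} then form a stationary $1$-dependent sequence with mean at most $1/2+2\delta-\gamma$.

If the band has an unsafe entry, then
\[
\sum_j\tilde u_{q_j}>(1/2-\gamma+3\delta)L\quad\text{or}\quad\max_ju_{q_j}+5\tau>\delta L.
\]
The limiting probability of the first event tends to zero as $L\to\infty$ by the law of large numbers. The same holds for the second because $u_{q_j}$ is integrable.
\end{proof}

\subsection*{\sc The Fixed Point Equation}

Let $G=m\lceil\log^2k\rceil$, and cut the entries into \emph{groups} of $G$ consecutive positions, where the last group may be shorter. An \emph{environment} is a family of independent Poisson processes $P_q$, $q\in[k]$, on $(0,\infty)\times\R$.

Given any floors $b_q\in\delta\Z\cap[0,H]$ for the entries of a group, we \emph{run} the group as follows. Start a clock at $t=0$, and treat the batches of the group from left to right.
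\begin{enumerate}[(i)]
\item Restrict the processes $P_q$ of the batch to $(t,t+m/2)\times\R$, and translate $P_q$ by $(-t,-b_q)$. Find the cheapest path and record its marks.
\item Make a \emph{reserve pass} that starts at abscissa $t+m/2$. For each entry $q$ of the batch in turn, take the next point of $P_q$ with height in $(b_q,b_q+\delta)$.
\item If $b_q+u_q+5\tau\leq H_0$ throughout the batch, advance the clock by $m/2$. Otherwise advance it to the end of the reserve pass.
\end{enumerate}
Write $T_g$ for the final value of the clock in group $g$.

The clock at the start of a batch is independent of the processes of that batch, and steps (i) and (ii) examine disjoint regions. Translation invariance thus gives the following regeneration property.
\begin{quote}
(R) \emph{Whatever the floors may be, the batches return independent marks with law $\nu$. The waiting times in the reserve passes are independent exponential variables of mean $1/\delta$, independent of the marks.}
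\end{quote}

A marking $\xi$ is \emph{consistent} if running every group with the floors $b(\xi)$ returns $\xi$. Let $Z$ be the number of consistent markings. Let $F_g$ be the number of unsafe batches in $g$, and define
\[
f_g=\E^*[F_g\mid\pi]\quad\text{and}\quad D_g=(1/2+\delta)G+(2m/\delta)f_g.
\]
A consistent marking is \emph{late} if $T_g\geq D_g$ for some $g$.

\begin{Lemma}[Mean One]\label{lm:mean}
For every $\pi$ one has $\E[Z\mid\pi]=1$. The expected number of late consistent markings is $o(1)$, uniformly in $\pi$.
\end{Lemma}

\begin{proof}
For a fixed $\xi$ the floors $b(\xi)$ are constants. By (R), the probability that $\xi$ is consistent is $\P^*(\xi)$, and these probabilities sum to one.

In the same way, the expected number of late markings is the probability that some $T_g\geq D_g$ when $\xi$ has the free law and the waiting times are independent exponentials. The variable $F_g$ depends on the marks of $O(G)$ batches, and a change in one batch changes $F_g$ by $O(1)$. With $\theta=\delta^2/(2m)$, the bounded differences inequality \citep{McD} gives
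\[
\P^*(F_g>f_g+\theta G\mid\pi)=e^{-\Omega(G)}.
\]
Outside this event, $T_g$ is at most $G/2$ plus a sum of at most $x=m(f_g+\theta G)$ waiting times. By Chernoff's bound, that sum reaches $2x/\delta=D_g-G/2$ with probability at most $(2/e)^x=e^{-\Omega(G)}$. Since $G\geq\log^2k$, we can sum over the groups.
\end{proof}

Given a consistent marking, there are two ways to select points for a batch. In \emph{reserve mode}, each entry $q$ receives any point with height in $(b_q,b_q+\delta)$. In \emph{path mode}, which is allowed only for safe batches, we use the cheapest path from step (i) and carry out the trades. That is, for each trading $r$, the entries $r$ and $r+1$ use the offered points if their batch is in path mode, and $r\up$ uses the point of its bid if its batch is in path mode.

\begin{Lemma}[Order Within Bands]\label{lm:order}
For any allowed choice of modes, the selected heights $y_q$ lie in $(0,H)$ and increase with the level in each band.
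\end{Lemma}

\begin{proof}
In reserve mode we have $y_q\in(b_q,b_q^+)$. In path mode, safety gives $b_q^+=b_q+\tilde u_q$, so again $y_q\in(b_q,b_q^+)$, unless $q=r\up$ for a trading $r$.

In that remaining case $y_q\in(b_q-\tau,b_q)$. Since $q$ is safe, we have $b_q<H_0$, and so $b_q=b_r+u_r$ by \eqref{eq:floor}. If $r$ is in path mode, then $y_r-b_r<v_r-\tau<u_r-\tau$. If $r$ is in reserve mode, then $y_r-b_r<\delta\leq u_r-\tau$. Either way, $y_r<b_q-\tau<y_q<b_q^+$.
\end{proof}

\section{A Second Moment Bound from Random Wiring}\label{sec:second}

A mean of one does not by itself make a solution likely, and we know very little about the way the marks vary with the floors in a fixed environment. The next lemma lets us do without such knowledge. Counts of this kind are familiar for fixed points of random Boolean networks \citep{ST} and for processes on random regular graphs \citep{BBS}.

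\begin{Lemma}[Counting Types]\label{lm:types}
Let $I=I_1\sqcup I_2$ and $O=O_1\sqcup O_2$, where $|I_i|=|O_i|\leq k$. Let $\A$ be a finite set, and let $\Phi:\A^I\to\A^O$ be any map. If $\vartheta:O\to I$ is uniform among the bijections with $\vartheta(O_i)=I_i$, then the number $N$ of solutions of $z\circ\vartheta=\Phi(z)$ satisfies
\[
\E N^2\leq(k+1)^{2|\A|^2}.
\]
\end{Lemma}

\begin{proof}
The \emph{type} of a pair $(z,z')$ records how often each pair of letters occurs on $I_1$ and on $I_2$. Suppose that $n_T$ pairs have type $T$. For each of them, $(z\circ\vartheta,z'\circ\vartheta)$ is uniform on a set of size $n_T$, so it equals $(\Phi(z),\Phi(z'))$ with probability at most $1/n_T$. Hence $\E N^2$ is at most the number of types.
\end{proof}

\begin{Lemma}[Polynomial Second Moment]\label{lm:second}
There is an integer $C=C(\delta,m,L)$ such that $\E Z^2\leq k^C$ for all large $k$, when $\pi$ is uniform and independent of the environment.
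\end{Lemma}

\begin{proof}
We fix the environment and write consistency as an equation of the kind in Lemma \ref{lm:types}. The one delicate point is that the floor of $(r+1)\up$ depends on the bid of $r\up$. We therefore route its message through $r\up$.

Let $R_i$ be the set of entries congruent to $i$. For a permutation $\psi$ of $[k]$, put $S=\psi(R_1)$ and
\[
I_1=S,\qquad I_2=[k]\setminus S,\qquad O_1=R_1,\qquad O_2=\big([k]\setminus(R_1\cup R_2)\big)\sqcup\{s^*:s\in S\},
\]
where the $s^*$ are new symbols. Define $\vartheta(q)=\psi(q)$ for $q\notin R_2$, and define $\vartheta(\psi(r)^*)=\psi(r+1)$ for $r\in R_1$. If $\psi$ is uniform on $S_k$, then, given $S$, the map $\vartheta$ has the law required by Lemma \ref{lm:types}. Indeed, once $\psi$ is known on $R_1$, the restriction of $\vartheta$ to $O_2$ is a fixed relabeling of the uniform bijection $\psi:[k]\setminus R_1\to I_2$.

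A letter is a vector $(j,b,o,j',y)$, where $j$ and $j'$ are levels, $b$ and $y$ are in $\delta\Z\cap[0,H]$, and $o\in\{0,1\}$. The size of this alphabet does not depend on $k$. Put
\[
\step(j,y)=
\begin{cases}
(j+1,\ \min\{y,H_0+(j+1)\delta\})&\text{if }j<L-1,\\
(0,0)&\text{if }j=L-1.
\end{cases}
\]
Given $z_q=(j_q,b_q,o_q,j_q',y_q)$ for $q\in[k]$, run the groups with the floors $b_q$ to obtain marks $(u_q,e_q)$. Let $\chi_q=o_qe_q$ for $q\in S\cap R_4$, and let $\chi_q=0$ otherwise. We define $\Phi(z)$ by three rules.
\begin{enumerate}[(i)]
\item At $q\notin R_2$, its first two coordinates are $\step(j_q,b_q+u_q)$ if $\chi_q=0$ and $\step(j_q,b_q+\delta)$ if $\chi_q=1$.
\item At $r\in R_1$, its last three coordinates are
\[
e_r\mathbf 1(j_r<L-1),\qquad j_{r+1},\qquad\min\{b_{r+1}+u_{r+1},H\}.
\]
\item At $s^*$, its first two coordinates are $\step(j_s',y_s+5\tau\chi_s)$.
\end{enumerate}
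All other coordinates are zero. The map $\Phi$ depends on $\psi$ only through $S$, so the number $N(\psi)$ of solutions has $\E N(\psi)^2\leq(k+1)^{2|\A|^2}$ for uniform $\psi$.

Now take $\psi(q)=q\up$. A consistent marking gives a solution $z$: record the true level and floor at every entry, and record the three quantities in (ii) at $r\up$. Rules (i) and (iii) then reproduce \eqref{eq:floor}. A consistent marking is determined by its floors, so $Z\leq N(\psi)$. For uniform $\pi$ this $\psi$ is a uniform $k$-cycle, and a uniform permutation is a $k$-cycle with probability $1/k$. Thus $\E Z^2\leq k(k+1)^{2|\A|^2}$.
\end{proof}

\section{Shifted Environments and Exact Decorrelation}\label{sec:shift}

Lemmas \ref{lm:mean} and \ref{lm:second} give a consistent marking with probability at least $k^{-C}$. To do better, we try many horizontal shifts, in the spirit of the shifted threads of \citet{HK}. We will shift different parts of the pattern separately. The resulting environments overlap, but almost all pairs of them give exactly uncorrelated counts. Put
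\[
M=\lfloor k^{1/10}\rfloor,\quad K=\lfloor k^{1/5}\rfloor,\quad W=2G\log^2k,\quad t_0=10(C+3),\quad R=t_0L.
\]
Number the groups from left to right, and cut them into $J$ \emph{sections} of $K$ consecutive groups, where the last section may be shorter.

\subsection*{\sc Exceptional Groups}

Let $\Gamma$ be the multigraph on the groups that has, for each $q$ with $\pi(q)<k$, an edge from the group of $q$ to the group of $q\up$. Distances and walks will ignore the directions of the edges. All degrees are at most $2G$, so a ball of radius $R$ has at most $(2G)^{R+1}$ vertices.

A \emph{short circuit} is a walk with distinct edges, of length between $1$ and $2R+1$, whose end groups have numbers that differ by at most $K$. A group is \emph{exceptional} if it is within distance $R$ of an end of a short circuit, and it is \emph{ordinary} otherwise. For an ordinary group $g$, the definition gives two facts.
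\begin{enumerate}[(O1)]
\item The ball of radius $R$ about $g$ induces a tree, and its vertices lie in different sections.
\item If $q\in g$ and $q'\neq q$ are in the same band, then the numbers of their groups differ by more than $K$.
\end{enumerate}
For (O1), note that a ball that is not a tree has a cycle of length at most $2R+1$. For (O2), follow the consecutive values from $\pi(q)$ to $\pi(q')$.

\begin{Lemma}[Few Exceptions]\label{lm:exc}
With probability $1-o(1)$ there are at most $k^{1/4}$ exceptional groups.
\end{Lemma}

\begin{proof}
A short circuit of length $j$ is specified by $j$ pairs of entries, each pair having consecutive values. There are at most $k^jG^j(2K+1)$ candidate sequences of pairs. For distinct pairs, the probability that all of them have consecutive values is at most $2^j(k-j)!/k!$. The expected number of exceptional groups is therefore $O(KG^{3R+2})=o(k^{1/4})$.
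\end{proof}

\subsection*{\sc The Layout}

Our host is a Poisson process in $(0,X)\times(0,Y)$, where
\[
X=(1/2+3\delta)k\quad\text{and}\quad Y=kH/L.
\]
The bands occupy the $k/L$ horizontal strips of height $H$ in their natural order. By \eqref{eq:H} and $\delta\leq\gamma/20$, we have
\begin{equation}\label{eq:area}
XY\leq(1/4-\gamma/4)k^2.
\end{equation}

Call $\pi$ \emph{good} if it has at most $k^{1/4}$ exceptional groups and satisfies
\[
\sum_gf_g\leq\frac{\delta^2k}{2m}\quad\text{and}\quad\E[Z^2\mid\pi]\leq k^{C+1}.
\]
Lemmas \ref{lm:safe}, \ref{lm:second}, and \ref{lm:exc}, together with Markov's inequality, give
\begin{equation}\label{eq:good}
\limsup_{k\to\infty}\P(\pi\text{ is not good})\leq2m\eta(L)/\delta^2.
\end{equation}
We now fix a good $\pi$, and all further estimates are uniform in this choice.

Give each ordinary group a slot of width $D_g$ and each exceptional group a slot of width $W$. For large $k$, all of these widths are between $1$ and $W$, and $MW\leq K$. Lay out the slots from left to right, with an empty interval of length $MW$ after each section. The total length is at most
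\[
(1/2+\delta)(k+G)+\delta k+k^{1/4}W+JMW\leq X.
\]
A \emph{shift vector} is an element $a\in\{0,\ldots,M-1\}^J$. It moves every slot of section $i$ to the right by $a_iW$. The shifted slots remain disjoint and in order.

For an entry $q$ of an ordinary group $g$, and for $0\leq\lambda<M$, consider the rectangle formed by the strip of $q$ and the slot of $g$ moved by $\lambda W$. All of these rectangles are disjoint. For different bands this is clear, and for a single entry it follows from $D_g\leq W$. For distinct entries of one band it follows from (O2) and $MW\leq K$.

Translate the host points in this rectangle to $(0,D_g)\times(0,H)$, and complete them with independent auxiliary points to a Poisson process $P_q^\lambda$ on $(0,\infty)\times\R$. The processes $P_q^\lambda$ are then independent. To each shift vector $a$ we attach an environment as follows. An entry of an ordinary group in section $i$ uses $P_q^{a_i}$. The entries of exceptional groups use purely auxiliary processes, drawn anew for each $a$. Let $Z_a$ be the number of consistent markings in this environment. Given $\pi$, each $Z_a$ has the law of $Z$.

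\begin{Lemma}[Exact Decorrelation]\label{lm:decor}
If $a$ and $a'$ are independent uniform shift vectors, then, with probability $1-o(k^{-C-1})$ over their choice, one has $\E[Z_aZ_{a'}]=1$.
\end{Lemma}

\begin{proof}
Let $\mathcal E$ be the set of ordinary groups whose sections have the same shift in $a$ and $a'$. By (O1), the probability that the ball of radius $R$ about some ordinary group contains $t_0$ members of $\mathcal E$ is at most
\[
k(2G)^{(R+1)t_0}M^{-t_0}=o(k^{-C-1}).
\]
The probability $M^{-J}$ that $a=a'$ is also $o(k^{-C-1})$. We suppose that neither event occurs.

Say that $g'$ \emph{feeds} $g$ if there are entries $q\in g$ and $q'\in g'$ for which one of the following holds:
\begin{enumerate}[(a)]
\item $q'$ has a lower level than $q$ in the same band;
\item $q'=r\up$ for some $r\equiv1$ with $j(r)<L-1$, and $r+1$ has a lower level than $q$ in the same band.
\end{enumerate}
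Since $r$ and $r+1$ are in the same group, \eqref{eq:floor} shows that the floors in $g$ are functions of the marks in the groups that feed $g$. In each of the two cases, $g$ is joined to $g'$ by an evident walk in $\Gamma$ of length at most $L$.

We claim that feeding has no directed cycle, and no loop, within $\mathcal E$. Otherwise there are $g_0,\ldots,g_{t_0}\in\mathcal E$ such that $g_{i+1}$ feeds $g_i$. The corresponding walks stay in the ball of radius $R$ about $g_0$, and this ball is a tree. Hence there is a function $\varphi$ on the ball that increases along the edge from $q$ to $q\up$ by $2$ if $q\equiv2$ and by $1$ otherwise. In case (a), it is clear that $\varphi(g')<\varphi(g)$. In case (b), if $h$ is the group of $r$ and $r+1$, then $\varphi(g')=\varphi(h)+1$ and $\varphi(g)\geq\varphi(h)+2$. Thus $\varphi(g_i)$ is strictly decreasing, and the ball contains more than $t_0$ distinct members of $\mathcal E$. This contradiction proves the claim.

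Different groups have independent environments, so
\[
\E[Z_aZ_{a'}]=\sum_{\xi,\xi'}\prod_g\mathcal K_g\big(\xi_g,\xi_g'\mid b(\xi),b(\xi')\big),
\]
where $\mathcal K_g$ is the joint law of the marks returned by the two runs of $g$. If $g\notin\mathcal E$, then the two runs use independent processes, and by (R) the law $\mathcal K_g$ does not depend on the floors at all. If $g\in\mathcal E$, then it depends on them only through the marks of groups that feed $g$.

List the groups outside $\mathcal E$ first, and then list the members of $\mathcal E$ so that each one follows all groups that feed it. When we sum over $(\xi_g,\xi_g')$ in the reverse of this order, each sum is the total mass of a probability measure. The result is one.
\end{proof}

\subsection*{\sc Completion of the Proof of Theorem \ref{thm:main}}

Let $\bar Z$ be the average of $Z_a$ over all shift vectors. Lemma \ref{lm:mean} gives $\E\bar Z=1$. For the pairs excluded by Lemma \ref{lm:decor}, Cauchy's inequality and the goodness of $\pi$ give $\E[Z_aZ_{a'}]\leq k^{C+1}$. Hence $\E\bar Z^2\leq1+o(1)$, and $\bar Z\to1$ in probability. By Lemma \ref{lm:mean}, the contribution of late markings to $\bar Z$ has mean $o(1)$. With probability $1-o(1)$, some shift vector therefore has a consistent marking that is not late.

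Next, consider the grid of rectangles of width $\log^2k$ and height $\delta$ in the host. There are $O(k^2)$ of them, and each is empty with probability $e^{-\delta\log^2k}$. With probability $1-o(1)$, none is empty.

Suppose that both events occur. In an ordinary group, use path mode for each safe batch and the reserve pass for each unsafe batch. The abscissas increase with the entries. They are less than $D_g$ because the marking is not late, and the heights lie in $(0,H)$ by Lemma \ref{lm:order}. All of these points therefore come from the host, and they lie in the shifted slot of $g$.

In an exceptional group, use reserve mode throughout. Its shifted slot spans at least $G$ full columns of the grid. We can thus give its entries host points in successive columns, with the point for $q$ at a height in $(b_q,b_q+\delta)$ above the bottom of its strip.

We now have $k$ host points whose abscissas are in the order of the entries. By Lemma \ref{lm:order} and the order of the strips, their heights are in the order of $\pi$. So the host contains $\pi$.

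By \eqref{eq:area}, the host has at most $(1/4-\gamma/5)k^2$ points with probability $1-o(1)$. The bounded increase of $k$ that we allowed for divisibility does not affect this conclusion. From \eqref{eq:good}, for $n\geq(1/4-\gamma/5)k^2$ we obtain
\[
\limsup_{k\to\infty}\P(\sigma_n\text{ does not contain }\pi)\leq2m\eta(L)/\delta^2.
\]
The constants $\gamma$, $\delta$, and $m$ do not depend on $L$, so we may let $L\to\infty$. This proves the theorem with $c=\gamma/5$. \qed

\section{Remarks, Connections, and Open Questions}\label{sec:end}

Our value of $c$ is extremely small, since Section \ref{sec:trade} uses just one rare local configuration. The main question that remains is whether the threshold for a typical pattern, divided by $k^2$, has a limit, and what that limit is. All limit points are now known to lie in $[e^{-2},1/4-c]$.

A second question is whether one fixed family of $(1-o(1))k!$ patterns is contained \emph{simultaneously} at length $(1/4+o(1))k^2$. A union bound would call for failure probabilities of order $1/k!$, which is far beyond the reach of the variance estimate in Section \ref{sec:shift}.

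The proof also gives no efficient way to find the copy of $\pi$. For the patterns in the proof of Theorem \ref{thm:gap}, the floors can be computed one column at a time. For a typical pattern they are only shown to exist, as a fixed point. It would be interesting to know whether a polynomial time algorithm can reach the constant $1/4$.

Finally, the value of $g^*$ is still undetermined. The patterns that prove Theorem \ref{thm:gap} are asymptotically the slowest to select online, and they appear offline no later than the monotone pattern does, to first order. An improvement of the bound $4c_+$ must therefore come from patterns that appear strictly before length $k^2/4$.

\end{document}
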